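\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\agm}{\operatorname{agm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{How many bodies relax in a double well? Sharp thresholds for the
stationary states of a two-mode Bose fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As far as one- and two-body observables can tell, a condensate of $N$ bosons
in a symmetric double well relaxes to a state fixed by its energy and, if it
is self-trapped, by its well. We determine how many bodies can be observed
before this description fails. For the two-mode Bose-Hubbard model and a
coherent state of noncritical energy, we prove that the $k$-body density
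matrix becomes stationary in trace norm if and only if $k=o(N)$, with error
$O((k/N)^{1/4})$. If relaxation is required of all coherent states at once,
the threshold changes at the self-trapping transition. It is $k=o(N)$ below
the critical interaction, $k=o(\sqrt N)$ at it, and $\ln k=o(\ln N)$ above it.
In the last case the optimal error is of exact order $\ln(k+1)/\ln N$. No
assumption is made on the energy gaps.
\end{abstract}
\maketitle

\section{Introduction}

Two weakly coupled condensates either exchange particles periodically or keep
a lasting imbalance, and both behaviours have been observed
\cite{Albiez,Zibold}. Both are contained in the mean-field limit of the
two-mode Bose-Hubbard model \cite{Milburn,Raghavan}.

Caballero Ben\'\i tez, Romero-Roch\'\i n and Paredes \cite{CRP} solved the
quantum problem numerically for coherent initial states. They found that a
one-body and a two-body observable stay, most of the time, near values that
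depend only on the energy and on the well chosen. They called this a
statistically stationary state, and found it to be self-trapped above a
critical energy once the interaction $\Lambda=NU$ exceeds a threshold. They
attributed the stationarity to the fact that only a few bodies are observed.

Later work explained these findings semiclassically. The size of the temporal
fluctuations was obtained in Refs.~\cite{Chuchem,Khripkov}, and eigenstate
thermalization of collective observables was studied in Ref.~\cite{Mori}.
Mathew and Tiesinga \cite{Mathew} found $1/\ln N$ corrections for a state
prepared at the unstable point. Kelly, Timmermans and Tsai \cite{Kelly} found
that states on the separatrix remember their initial phase, through
corrections that vanish as $N\to\infty$. These studies treat fixed collective
observables, by semiclassical approximations and numerics. The general
equilibration theorems \cite{Linden,Short} are rigorous and allow a growing
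subsystem, but they need information on the degeneracy of energy gaps. A
generic coherent state populates about $\sqrt N$ levels, so at best they bound
the fluctuations of the $k$-body density matrix by $CkN^{-1/4}$. This is
useful only for $k=o(N^{1/4})$.

We find how large $k$ can be. For a fixed noncritical energy, the whole
$k$-body density matrix relaxes to the classical orbit average whenever
$k=o(N)$, while a finite fraction of the particles relaxes to no state at all
(Theorem~\ref{t1}). The stronger statement that \emph{every} coherent state
relaxes to a state determined by energy and well holds if and only if
\begin{equation}
\begin{cases}
k=o(N), & 0<\Lambda<1/2,\\
k=o(\sqrt N), & \Lambda=1/2,\\
\ln k=o(\ln N), & \Lambda>1/2
\end{cases}
\end{equation}
(Theorem~\ref{t2}). The case $k\le2$ proves the picture of Ref.~\cite{CRP}
uniformly in the initial state, separatrix included. For $k=N^\beta$, with any
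$\beta>0$, the memory effect of Ref.~\cite{Kelly} no longer vanishes as
$N\to\infty$.

Section~II introduces the model and derives the properties of its eigenstates
that we need. Section~III states and proves the two theorems, and Sec.~IV
discusses them.

\section{The model, $k$-body observables and eigenstate properties}

\subsection{Hamiltonian and classical orbits}

We take
$\mathcal H=\frac12(b_1^\dagger b_2+b_2^\dagger b_1)
+U\sum_i b_i^\dagger b_i^\dagger b_ib_i$
with $\Lambda=NU>0$ fixed. In terms of a spin $j=N/2$, and up to a constant,
this is
\begin{equation}
H=J_x+gJ_z^2=j\hat h,\qquad g=2\Lambda/N,\qquad
\hat h=\hat x+\Lambda\hat z^2 ,
\end{equation}
where $(\hat x,\hat y,\hat z)=\vec J/j$. Positive constants $c,C$ depend only
on $\Lambda$ unless stated otherwise, and $a\asymp b$ means $cb\le a\le Cb$.

The classical energy on the unit sphere is $h=x+\Lambda z^2$. Its flow, with
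generator $X$, is
\begin{equation}
\dot x=-2\Lambda yz,\qquad \dot y=-z+2\Lambda xz,\qquad \dot z=y .
\end{equation}
The critical values of $h$ are $-1$, $1$ and, for $\Lambda>1/2$,
$\Lambda+1/(4\Lambda)$. The point $\Omega_*=(1,0,0)$ is a nondegenerate
maximum for $\Lambda<1/2$, a quartic maximum for $\Lambda=1/2$, and a saddle
for $\Lambda>1/2$. The level set $h=e$ is connected for $e\le1$. For $e>1$ it
has two self-trapped components, one in each hemisphere $\pm z>0$.

Put $D=1-4\Lambda e+4\Lambda^2$ and $2\Lambda^2u_\pm=2\Lambda e-1\pm\sqrt D$.
Then $\dot z^2=\Lambda^2(u_+-z^2)(z^2-u_-)$. In terms of the
arithmetic-geometric mean, the frequency is
\begin{align}
\omega&=\agm\Big(D^{1/4},\big[\tfrac12(\sqrt D+1-2\Lambda e)\big]^{1/2}\Big),
&& e<1,\label{om1}\\
\omega&=2\Lambda\agm(\sqrt{u_+},\sqrt{u_-})\nonumber\\
&=\agm\Big(\big[2\Lambda e-1+2\Lambda\sqrt{e^2-1}\big]^{1/2},
2\Lambda^{1/2}(e^2-1)^{1/4}\Big), && e>1.\label{om2}
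\end{align}
Both arguments in (\ref{om1}) have negative derivative in $e$, and both in the
last line have positive derivative. Hence $\omega'$ never vanishes.

Fix an initial point $\Omega_0$ of noncritical energy $e_0$. Let $\delta$ be
the distance from $e_0$ to the nearest critical value, and set
\begin{equation}
\epsilon=(N\delta)^{-1/2},\qquad
\mathcal W_i=\{e:|e-e_0|\le i\delta/8\},\quad i\le7 .
\end{equation}
In Lemmas~\ref{l1}--\ref{l3} we assume that $\epsilon$ is below a small
constant. With a small fixed $\delta_0$, we distinguish three cases and assign
a size $\ell$ to the orbit.
\begin{itemize}
\item[(R)] $\Lambda<1/2$ or $|e_0-1|\ge\delta_0$. Here $\omega\asymp1$,
$|\omega'|\asymp1$ and $\ell=\delta^{1/2}$.
\item[(Q)] $\Lambda=1/2$ and $1-e_0<\delta_0$. Here
$\omega\asymp\delta^{1/4}$, $|\omega'|\asymp\delta^{-3/4}$ and
$\ell=\delta^{1/4}$.
\item[(S)] $\Lambda>1/2$ and $N^{-\gamma}\le|e_0-1|<\delta_0$. This case is
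treated like (R), except that each constant $C$ or $1/c$ may be as large as a
fixed power of $1/\delta$. We choose $\gamma\in(0,1/4)$ so small that the
finitely many smallness conditions below hold for large $N$.
\end{itemize}

Let $\mathcal A$ be the component of $\{h\in\mathcal W_6\}$ containing
$\Omega_0$. On it use coordinates $\Omega(e,\theta)$, where $X\theta=\omega$
and $\theta=0$ at the turning point $|z|=\sqrt{u_+}$ (with $z>0$ if $e<1$).
Put $\theta=0$ outside $\mathcal A$. Let $\chi$ be a cutoff on the scale
$\delta$, equal to $1$ on $\mathcal W_5$ and supported in $\mathcal W_6$.
Define $f=\chi(h)e^{i\theta}$ on $\mathcal A$ and $f=0$ elsewhere. With $\phi$
the azimuth and $X_1=-2\Lambda\,\partial_z(1-z^2)\partial_\phi$, we have
\begin{equation}\label{sym}
|\partial_\theta\Omega|+\delta|\partial_e\Omega|\le C\ell,\quad
|\nabla f|\le C\delta^{-1/2},\quad |X_1f|\le C\omega/\delta,\quad
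\delta|\omega'|+\delta^2|\omega''|\le C\omega .
\end{equation}
Away from critical values this follows from compactness. Near a nondegenerate
extremum, rescale both coordinates by $\delta^{1/2}$. In case (Q), put
$z=\delta^{1/4}z'$ and $\phi=\delta^{1/2}\phi'$, so that
$(1-h)/\delta=\phi'^2/2+z'^4/8+O(\delta^{1/2})$. In both situations the
rescaled flow is smooth in $\delta^{1/2}$ down to $\delta=0$ and has no fixed
point on the rescaled annulus, which gives (\ref{sym}). In case (S) the period
is $O(\ln(1/\delta))$, so Gronwall's inequality bounds the derivatives of the
flow by powers of $1/\delta$. The inverse map obeys the same bounds because
energy and time are area-preserving coordinates.

\subsection{Coherent states and reduced density matrices}

Let $|\Omega\rangle$ be the state with all $N$ particles in the orbital of
Bloch vector $\Omega$, and $\pi_k(\Omega)$ the projector on the corresponding
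$k$-particle state. With $\mu$ the normalized area,
$(W\psi)(\Omega)=\sqrt{N+1}\langle\Omega|\psi\rangle$ is an isometry into
$L^2(\mu)$. For a function $a$ on the sphere write $T_a=W^\dagger aW$, and let
$\Pi=WW^\dagger$. We use four standard facts.

First, the $k$-body density matrix $\rho^{(k)}$ of any state $\psi$ obeys the
quantum de Finetti theorem \cite{CKMR,LNR}, and $\pi_k$ is Lipschitz:
\begin{equation}\label{dF}
\Big\|\rho^{(k)}-\int|W\psi|^2\pi_k\,d\mu\Big\|_1\le\frac{8k}N,\qquad
\|\pi_k(\Omega)-\pi_k(\Omega')\|_1\le\sqrt k\,\dist(\Omega,\Omega').
\end{equation}

Second, $\{J_z,\pi_N\}=[Nz+(1-z^2)\partial_z]\pi_N$, as one checks for $N=1$
and extends by the Leibniz rule. Integration by parts gives
$\{J_z,T_a\}=T_{Nza-\partial_z[(1-z^2)a]}$. With rotation covariance and
$T_x=J_x/(j+1)$, this yields
\begin{equation}\label{eom}
i[H,T_a]=T_{Xa}+N^{-1}T_{X_1a},\qquad \|\hat h-T_h\|\le C/N .
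\end{equation}

Third, the range of $W$ is the lowest Landau level on the sphere
\cite{Haldane}. The covariant Cauchy-Riemann operator $\bar\partial$
annihilates it, and on the higher levels $j'\geq j+1$ one has
$\bar\partial^\dagger\bar\partial=j'(j'+1)-j(j+1)\ge N+2$. Since
$|\bar\partial(aW\psi)|\le\sqrt2|\nabla a||W\psi|$,
\begin{equation}\label{gap}
\|(aW-WT_a)\psi\|=\|(1-\Pi)aW\psi\|\le\sqrt{2/N}\,\big\||\nabla a|W\psi\big\| .
\end{equation}

Fourth, let $|\Omega,r\rangle$ be the Fock state with $r$ particles in the
orbital orthogonal to $\Omega$. With a suitable choice of phase,
\begin{equation}\label{coh}
(\hat h-h(\Omega))|\Omega\rangle
=\frac{|\nabla h|}{\sqrt N}|\Omega,1\rangle
+\sum_{r\le2}O(N^{-1})|\Omega,r\rangle .
\end{equation}
The density $|W|\Omega\rangle|^2$ has mean square radius $O(1/N)$. In the
product state $|\Omega\rangle$, the joint moments of $\sqrt N(\hat x-x)$,
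$\sqrt N(\hat y-y)$ and $\sqrt N(\hat z-z)$ are bounded and asymptotically
Gaussian, with variances $1-x^2$, $1-y^2$ and $1-z^2$.

\subsection{Energy levels}

We need a Bohr-Sommerfeld rule that is uniform in the three cases. We derive
it from the known mapping to a Schr\"odinger equation \cite{UZ} and Dunham's
contour method \cite{Dunham}. A related Riccati analysis of this model is
given in Ref.~\cite{Ribeiro}.

\begin{lemma}\label{l1}
Label the levels $E_n=je_n$ with $e_n\in\mathcal W_6$ in increasing order,
taking one parity only if $e_0>1$. Then
$E_{n+1}-E_n=\omega(e_n)(1+O(\epsilon^2))$. For each $m\ne0$, an interval of
length $1/N$ contains $E_{n+m}-E_n$ for at most $C$ values of $n$.
\end{lemma}

\pf Represent an eigenvector $\sum_mv_m|J_z=m\rangle$ of energy $je$ by
$\Phi(\xi)=\sum_m\binom N{j+m}^{1/2}v_me^{m\xi}$. Then $J_z=\partial_\xi$ and
$J_x=j\cosh\xi-\sinh\xi\,\partial_\xi$. The function
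$\Psi=\Phi\exp(-\cosh\xi/2g)$ solves
\begin{equation}
g^2\Psi''=q\Psi,\qquad q=\tfrac14\sinh^2\xi-\lambda\cosh\xi+\Lambda e,\qquad
\lambda=\Lambda(1+1/N).
\end{equation}
The $N+1$ eigenvalues of $H$ are simple. Each $\Psi$ decays on the real line
and has at most $N$ real zeros. By Sturm's theorem, level number
$p=0,\dots,N$ from the top has exactly $p$ real zeros.

We locate the other zeros by Stieltjes' argument. By parity,
$\Phi=\sinh^a(\xi/2)\cosh^b(\xi/2)\prod_i(\cosh\xi-w_i)$ up to a factor, with
$a,b\in\{0,1\}$. The equation for $\Phi$ gives
\[
\sum_{i'\ne i}\frac2{w_i-w_{i'}}+\frac{a+1/2}{w_i-1}+\frac{b+1/2}{w_i+1}
=\frac1g .
\]
A nonreal $w_i$ of largest imaginary part would violate this, so $\cosh\xi$ is
real at every zero. By convexity, there is no real zero beyond the outer
turning points. Since $\Psi(0)\Psi'(0)=0$, convexity also excludes zeros
$\xi\neq0$ in the real interval around $0$ where $q>0$, and in the imaginary
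interval around $0$ where $q<0$.

The turning points satisfy $\cosh\xi=2\lambda\pm(1-4\Lambda e+4\lambda^2)^{1/2}$.
Let $I$ be the real interval where $q\le0$, or the right-hand one if $e>1$.
Let $\Gamma$ be the contour at distance $\varrho$ from $I$, with $\varrho=c$
in case (R), $c\delta^{1/4}$ in case (Q) and $c\delta^{1/2}$ in case (S). For
small $c$, the $\varrho/2$-neighbourhood of $\Gamma$ contains no zero of
$\Psi$. There $|q|\asymp q_0$, where $q_0=1$ in (R) and $q_0=\delta$ in (Q).
In (S), $|q|$ lies between $c\delta$ and $C$, and we take $q_0=1$. The contour
encloses two turning points and $p'$ zeros, with $p'=p$ for $e<1$ and
$p'=\lfloor p/2\rfloor$ for $e>1$.

Put $\kappa=g/(\varrho\sqrt{q_0})$, which is small, and $\zeta=g\Psi'/\Psi$.
On a slightly smaller neighbourhood, $|\zeta|\le C\sqrt{q_0}$. Indeed, at a
point where $|\zeta|$ were much larger, $\Psi$ would be close to its tangent
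line on a disc of radius $2g/|\zeta|$, and Rouch\'e's theorem would give a
zero in that disc. The Riccati equation $\zeta^2+g\zeta'=q$ and two
applications of Cauchy's estimate now give
$\zeta=\sqrt q-gq'/(4q)+O(\kappa^2\sqrt{q_0})$ on $\Gamma$. By the argument
principle,
\begin{equation}\label{BS}
p'+\frac12=\frac1{\pi g}\int_I\sqrt{-q}\,d\xi+O(\kappa),
\end{equation}
where the sign of the root is fixed by $p'\ge0$.

The derivative of the main term with respect to $E=je$ is $-1/\tilde\omega$,
where $2\pi/\tilde\omega=\int_Id\xi/\sqrt{-q}$. Substitute $w=\cosh\xi$ and
use, for $w_1>w_2>w_3,w_4$,
\[
\int_{w_2}^{w_1}\frac{dw}{\big|\prod_i(w-w_i)\big|^{1/2}}=
\frac{\pi}{\agm\big(\sqrt{(w_1-w_3)(w_2-w_4)},\sqrt{(w_1-w_4)(w_2-w_3)}\big)} .
\]
This shows that $\tilde\omega$ is the frequency (\ref{om1}) or (\ref{om2}) at
coupling $\lambda$ and energy $\Lambda e/\lambda$. Hence
$\tilde\omega=\omega(1+O(\epsilon^2))$ and $|\tilde\omega'|\asymp|\omega'|$.

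Let $\tau=|\omega\omega'|/N$ at $e_0$. In each case
$\kappa\omega\le C\tau$ and $c/N\le\tau\le C\epsilon^2\omega$. Inverting
(\ref{BS}) gives $E_n=E^0(n)+O(\tau)$, where $E^0$ has first derivative
$\tilde\omega$ and a second derivative of fixed sign and size $\asymp\tau$.
This proves the first claim. It also gives
$|(E_{n+m}-E_n)-(E_{n'+m}-E_{n'})|\ge\tau(c|n-n'|-C)$, which proves the
second. \eop

For $e_0>1$ we pass to one-well states. Put $\delta_1=e_0-1\ge N^{-1/4}$ and
consider an eigenvector with $e\ge1+\delta_1/8$. The off-diagonal elements of
$H$ are at most $(j+\frac12)/2$. The eigenvalue equation therefore gives
$|v_m|\le(1-c\delta_1)\max|v_{m\pm1}|$ for $|m|\le cN\sqrt{\delta_1}$. By
iteration, on half of that range,
\begin{equation}\label{ag}
|v_m|\le\exp(-cN\delta_1^{3/2})\le\exp(-cN^{5/8}),
\end{equation}
with $c$ independent of $\delta_1$. Up to errors of this size,
$\operatorname{sgn}(J_z)v$ is an eigenvector of the opposite parity. By
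Lemma~\ref{l1}, it is that close to a true one, $v'$, with an equally close
eigenvalue.

We give $v$ and $v'$ the same eigenvalue. This changes the evolution
negligibly for $t\le e^{\sqrt N}$. The states $(v\pm v')/\sqrt2$ are then
eigenvectors, one in each well. Their images under $W$ are exponentially small
on the opposite hemisphere, because the indicator of $z<0$ gives a diagonal
$T_a$ with entries at most $e^{-cm^2/N}$ for $m>0$. From now on $|n\rangle$ is
the state in the well of $\Omega_0$, and exponentially small errors are
absorbed in the others.

\subsection{The angle variable as a ladder operator}

Let $P_i$ project on the span of the $|n\rangle$ with $e_n\in\mathcal W_i$,
and let $V|n\rangle=|n+1\rangle$. By Lemma~\ref{l1}, each layer
$\mathcal W_{i+1}\setminus\mathcal W_i$ contains at least $c\epsilon^{-2}$
levels on either side.

\begin{lemma}\label{l2}
The phases of the $|n\rangle$ can be chosen so that
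\begin{align}
\|(hW-W\hat h)P_4\|&\le C\epsilon\delta,\label{int1}\\
\|(e^{im\theta}W-WV^m)P_3\|&\le C|m|\epsilon\qquad(|m|\le c\epsilon^{-2}).
\label{int2}
\end{align}
Moreover $\psi=P_2|\Omega_0\rangle=\sum\psi_n|n\rangle$ is within $C\epsilon$
of $|\Omega_0\rangle$, and
\begin{equation}\label{pop}
\sum_n(|\psi_{n+1}|-|\psi_n|)^2\le C\epsilon^2,\qquad
\max_n|\psi_n|^2\le C\epsilon .
\end{equation}
\end{lemma}

\pf If $e_{\rm ext}$ is the maximum or minimum of $h$, then
$|\nabla h|^2\le C|h-e_{\rm ext}|$. With (\ref{eom}), this gives
$\||\nabla h|WP_4\|^2\le C\delta$; in case (S) the bound is trivial. Now
(\ref{int1}) follows from (\ref{gap}).

By Duhamel's formula,
$\|(e^{ish}W-We^{is\hat h})P_4\|\le C|s|\epsilon\delta$. Apply this to the
Fourier representations of $\chi$ and of $\omega$, the latter cut off outside
$\mathcal W_7$. We obtain
\[
\|(f-e^{i\theta})WP_4\|\le C\epsilon,\qquad
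\|(T_{\omega f}-T_f\,\omega(\hat h))P_4\|\le C\epsilon\omega .
\]
Since $Xf=i\omega f$, Eqs.~(\ref{sym}) and (\ref{eom}) give
$\|[H,T_f]-T_{\omega f}\|\le C\epsilon^2\omega$. By Lemma~\ref{l1}, the
operator $B=T_fP_4V^\dagger$ therefore satisfies
$\|[H,B]\|\le C\epsilon\omega$.

Average $e^{iHt}Be^{-iHt}$ against a Schwartz function of integral one whose
Fourier transform is supported in $(-c\omega,c\omega)$. This changes $B$ by at
most $C\epsilon$. It removes all matrix elements between different levels,
since these are at least $c\omega$ apart. Elements between the two wells are
exponentially small. So $T_fP_4$ is within $C\epsilon$ of an operator
$|n\rangle\mapsto t_n|n+1\rangle$.

By (\ref{gap}), $\|fW-WT_f\|\le C\epsilon$. Since $e^{i\theta}W$ is an
isometry, $|t_n|=1+O(\epsilon)$. Choosing the phases so that $t_n>0$ gives
$\|(e^{i\theta}W-WV)P_4\|\le C\epsilon$, and telescoping gives (\ref{int2}).

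By (\ref{coh}), $\|(\hat h-e_0)|\Omega_0\rangle\|\le C\epsilon\delta$. The
Lipschitz bound on $f$ gives
$\|(f-e^{i\theta(\Omega_0)})W|\Omega_0\rangle\|\le C\epsilon$. Thus the parts
of $|\Omega_0\rangle$ outside $\mathcal W_2$ or in the other well have norm
$O(\epsilon)$, and $\|(V-e^{i\theta(\Omega_0)})\psi\|\le C\epsilon$. This is
the first bound in (\ref{pop}). The second follows from
$\max|\psi_n|^2\le\sum_n\big||\psi_{n+1}|^2-|\psi_n|^2\big|$ and the
Cauchy-Schwarz inequality. \eop

\section{Statistically stationary states}

Let $\rho^{(k)}_\Omega(t)$ be the $k$-body density matrix of
$e^{-iHt}|\Omega\rangle$, for $1\le k\le N$. A bar denotes the average over
a time interval $\mathcal T$ of length at least $N$. The interval is
arbitrary, except that for $\Lambda>1/2$ we require
$\mathcal T\subset[0,e^{\sqrt N}]$. Some such restriction is needed, since
tunnelling ends self-trapping at any finite $N$ \cite{Bardin}.

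Let $\sigma_k(\Omega)$ be the time average of $\pi_k$ along the classical
trajectory through $\Omega$. On the separatrix this is $\pi_k(\Omega_*)$. Put
\begin{equation}
d_k(\Omega)=\overline{\|\rho^{(k)}_\Omega(t)-\sigma_k(\Omega)\|_1}.
\end{equation}
When $d_k$ is small, no measurement on $k$ particles distinguishes the fluid
from $\sigma_k$, except during a small fraction of the time.

\begin{theorem}\label{t1}
Let $\Lambda>0$, and fix $\Omega_0$ whose energy is not a critical value of
$h$. The following hold for large $N$, with constants depending on $\Omega_0$.

(a) $d_k(\Omega_0)\le C(k/N)^{1/4}$.

(b) For each $\alpha>0$ there is $c>0$ such that
$\overline{\|\rho^{(k)}_{\Omega_0}(t)-\sigma\|_1}\ge c$ for all $k\ge\alpha N$
and all $k$-body states $\sigma$.
\end{theorem}

To test whether energy and well determine the stationary state, define
\begin{equation}
\mathcal D_k=\inf_\sigma\sup_\Omega\;
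\overline{\|\rho^{(k)}_\Omega(t)-\sigma(\Omega)\|_1}.
\end{equation}
The infimum is over all assignments of $k$-body states that are constant on
each connected component of each level set of $h$. They may depend on $N$ and
$\mathcal T$. Clearly $\mathcal D_k\le\sup_\Omega d_k(\Omega)$.

\begin{theorem}\label{t2}
Let $N$ be large and $k=k(N)$.

(a) If $0<\Lambda<1/2$, then $\sup d_k\le C(k/N)^{1/4}$, and
$\mathcal D_k\to0$ if and only if $k=o(N)$.

(b) If $\Lambda=1/2$, then $\sup d_k\le C(k^2/N)^{1/6}$, and
$\mathcal D_k\to0$ if and only if $k=o(\sqrt N)$.

(c) If $\Lambda>1/2$, then
\[
c\,\frac{\ln(k+1)}{\ln N}\le\mathcal D_k\le\sup d_k\le
C\,\frac{\ln(k+1)}{\ln N}.
\]
\end{theorem}

\subsection{Relaxation on a periodic orbit}

An observable on $k$ bodies resolves about $L=\ell\sqrt k$ cells along the
orbit, while at least $c/\epsilon$ levels are populated. The error is governed
by the ratio of these two numbers.

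\begin{lemma}\label{l3}
In cases (R), (Q) and (S), $d_k(\Omega_0)\le C(\sqrt{L\epsilon}+\epsilon)$.
\end{lemma}

\pf We may assume $L\epsilon\le1$ and replace $|\Omega_0\rangle$ by the vector
$\psi$ of Lemma~\ref{l2}. Write $\psi_t=e^{-iHt}\psi$. For a $k$-body
observable $A$ with $\|A\|\le1$, put $b(\theta)=\Tr A\pi_k(\Omega(e_0,\theta))$.
Then $|b|\le1$ and $|b'|\le CL$, and the mean of $b$ is $\Tr A\sigma_k$.

By (\ref{int1}) and energy conservation,
$\|(h-e_0)W\psi_t\|\le C\epsilon\delta$. Hence (\ref{sym}) and (\ref{dF}) give
\begin{equation}\label{s1}
\Tr A\rho^{(k)}(t)=\int b(\theta)|W\psi_t|^2d\mu+O(L\epsilon+\epsilon).
\end{equation}

Let $\varphi(s)=\sum_{|m|\le p}\varphi_me^{ims}$ be the Fej\'er kernel of
degree $p=\lceil\sqrt{L/\epsilon}\rceil$, normalized in $L^2(ds/2\pi)$. Then
$K=\varphi^2$ is a probability kernel with
$\int_{-\pi}^{\pi}|s|K\,ds\le C/p$. Define two densities on the circle,
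\[
n_1(s)=\|\varphi(\theta-s)W\psi_t\|^2,\qquad
n_2(s)=\Big\|\sum_m\varphi_me^{-ims}V^m\psi_t\Big\|^2 .
\]
The integral in (\ref{s1}) equals $\int bn_1\,ds/2\pi+O(L/p)$. By Parseval's
identity in $s$ and (\ref{int2}),
\[
\int(\sqrt{n_1}-\sqrt{n_2})^2\frac{ds}{2\pi}
\le\sum_m|\varphi_m|^2\|(e^{im\theta}W-WV^m)\psi_t\|^2\le Cp^2\epsilon^2 .
\]
So $n_1$ may be replaced by $n_2$ at a cost $O(p\epsilon)$. The Fourier
coefficients of $n_2$ are those of $K$ multiplied by
$\langle V^m\rangle_t=\langle\psi_t|V^m\psi_t\rangle$. Those of $b$ satisfy
$\sum(1+m^2/L^2)|b_m|^2\le C$. Taking the supremum over $A$ at fixed $t$,
\begin{equation}\label{s2}
\|\rho^{(k)}(t)-\sigma_k\|_1\le C(\sqrt{L\epsilon}+\epsilon)
+C\Big(\sum_{0<|m|\le2p}\frac{|\langle V^m\rangle_t|^2}{1+m^2/L^2}\Big)^{1/2}.
\end{equation}

Now $\langle V^m\rangle_t=\sum_n\psi_{n+m}^*\psi_ne^{i(E_{n+m}-E_n)t}$.
Majorize the indicator of $\mathcal T$ by a nonnegative function of integral
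$O(|\mathcal T|)$ whose Fourier transform is supported in
$[-1/|\mathcal T|,1/|\mathcal T|]$. By Lemma~\ref{l1}, each frequency is then
coupled to at most $C$ others. Therefore
\[
\overline{|\langle V^m\rangle_t|^2}\le C\sum_n|\psi_{n+m}|^2|\psi_n|^2
\le C\epsilon
\]
by (\ref{pop}). Since $\sum_{m\ne0}(1+m^2/L^2)^{-1}\le\pi L$, the lemma
follows. \eop

In case (R), $L\epsilon=\sqrt{k/N}$. This proves Theorem~\ref{t1}(a).

Close to an extremum of $h$ a cruder bound is available. Energy conservation
and (\ref{eom}) give $\int|h-e_{\rm ext}||W\psi_t|^2d\mu\le C(\delta+1/N)$ for
the evolved coherent state. If the maximum is attained twice, (\ref{ag}) shows
that the weight in the other well stays $O(\delta+1/N)$. The squared distance
to a nondegenerate extremum is at most $C|h-e_{\rm ext}|$, and at the quartic
maximum the same is true of the fourth power of the distance. By (\ref{dF}),
\begin{equation}\label{crude}
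d_k\le C\sqrt k\,(\delta+1/N)^{1/2}\quad\text{in (R)},\qquad
d_k\le C\sqrt k\,(\delta+1/N)^{1/4}\quad\text{in (Q)} .
\end{equation}
These bounds hold for $\delta=0$ as well.

In case (R), use (\ref{crude}) for $\delta\le(kN)^{-1/2}$ and Lemma~\ref{l3}
otherwise. Both give $d_k\le C(k/N)^{1/4}$. In case (Q), where
$L\epsilon=\delta^{-1/4}\sqrt{k/N}$, we may assume $k^2\le N$ and split at
$\delta=(kN)^{-2/3}$. Both bounds then give $d_k\le C(k^2/N)^{1/6}$. This
proves the upper bounds in Theorem~\ref{t2}(a) and (b).

\subsection{A finite fraction of the fluid never relaxes}

We prove Theorem~\ref{t1}(b), which also completes Theorem~\ref{t2}(a). The
idea is that $\alpha N$ particles suffice to detect that the full state is
pure.

Here $\epsilon\asymp N^{-1/2}$. Put
$\rho_d=\sum|\psi_n|^2|n\rangle\langle n|$. The time average of
$|\psi_t\rangle\langle\psi_t|$ differs from $\rho_d$ by $O(1/N)$ in
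Hilbert-Schmidt norm, hence by $o(1)$ in trace norm. We show that there is
$c>0$ such that, for large $N$ and \emph{every} pure state $\rho$,
\begin{equation}\label{pure}
\|\rho^{(k)}-\rho_d^{(k)}\|_1\ge c .
\end{equation}
Since $\|\rho_d^{(k)}-\sigma\|_1\le\overline{\|\rho^{(k)}(t)-\sigma\|_1}+o(1)$,
the theorem then follows from the triangle inequality.

For an operator $\Xi$, let $M_\Xi(\Omega)$ be the $2\times2$ matrix
$(N+1)\langle\Omega,r|\Xi|\Omega,r'\rangle$, with $r,r'\in\{0,1\}$. For a pure
state it has rank at most one.

\emph{Step 1: the smallest eigenvalue of $M_{\rho_d}$ has integral at least
$c_0>0$.} On $\mathcal A$ we have $|\nabla h|\asymp1$. Put
\[
\xi_n=\frac{\sqrt N(e_n-h)}{|\nabla h|},\qquad
p_n=|\psi_n|^2\,\big|W|n\rangle\big|^2,\qquad
\mathbf v_n=(1,\xi_n)^{T}.
\]
By (\ref{int1}), $\sum_n\int_{\mathcal A}\xi_n^2p_n\,d\mu\le C$, and the $p_n$
have total mass $o(1)$ outside $\mathcal A$. Take the scalar product of
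(\ref{coh}) with $|n\rangle$ and use
$(N+1)\int|\langle\Omega,r|n\rangle|^2d\mu=1$. This gives
$M_{\rho_d}=\sum_np_n\mathbf v_n\mathbf v_n^T$ up to an error $O(N^{-1/2})$ in
$L^1(\mathcal A)$.

By (\ref{int2}) and (\ref{pop}),
$\sum_n\|\sqrt{p_{n+m}}-\sqrt{p_n}\|^2\le Cm^2/N$. Take
$m=\lfloor c_1\sqrt N\rfloor$ with $c_1$ small. Then the functions
$\min(p_n,p_{n+m})$ have total mass at least $3/4$. For a large constant
$C_1$, mass at least $1/2$ lies where $\Omega\in\mathcal A$ and
$|\xi_n|\le C_1$. There $\xi_{n+m}-\xi_n\asymp c_1$, so
$\mathbf v_n\mathbf v_n^T+\mathbf v_{n+m}\mathbf v_{n+m}^T\ge c$. Summing over
$n$ proves the claim. Consequently $\int\|M_{\rho-\rho_d}\|d\mu\ge c_0$ for
every pure $\rho$.

\emph{Step 2: for each $\eta>0$ there is $C=C(\eta,\alpha)$ such that, for
large $N$ and Hermitian $\Xi$,}
\begin{equation}\label{taub}
\int\|M_\Xi\|\,d\mu\le\eta\|\Xi\|_1+C\|\Xi^{(k)}\|_1 .
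\end{equation}
For operators on the symmetric space of $n$ particles, Schur orthogonality and
the Cauchy-Schwarz inequality give
\begin{equation}\label{schur}
(n+1)\int_{SU(2)}|\Tr(U_RBU_R^\dagger\Xi)|\,dR\le\|B\|_1\|\Xi\|_1 .
\end{equation}
Fix an axis and write $|r\rangle$ for its Fock states. Let
$k'=\lfloor\alpha'N\rfloor$ with $0<\alpha'<\alpha$. The adjoint of the
partial trace from $N$ to $k'$ particles commutes with rotations. With
$a_r=\binom{N-k'}r/\binom Nr\le(1-k'/N)^r$, it maps
\[
|0\rangle\langle0|\mapsto\sum_ra_r|r\rangle\langle r|,\qquad
|1\rangle\langle0|\mapsto\sum_{r\le N-k'}
\sqrt{\frac{k'(r+1)}{N-r}}\;a_r|r+1\rangle\langle r| .
\]
The two coefficient sequences converge in $\ell^1$ to $(1-\alpha')^r$ and
$\sqrt{\alpha'(r+1)}(1-\alpha')^r$. As $\alpha'$ varies, each family spans a
dense subspace of $\ell^1$, because a bounded sequence annihilating it would
define a power series vanishing on an interval.

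Hence the $N$-particle operators $|0\rangle\langle0|$, $|1\rangle\langle1|$
and $|1\rangle\langle0|$ are, for large $N$, within $\eta/4$ in trace norm of
fixed finite combinations of these images. Apply (\ref{schur}) with $n=N$ to
the remainder and with $n=k'$ to each term, and use
$\|\Xi^{(k')}\|_1\le\|\Xi^{(k)}\|_1$. This gives (\ref{taub}).

Taking $\Xi=\rho-\rho_d$ and $\eta=c_0/4$ proves (\ref{pure}).

\subsection{The critical interaction}

Let $\Lambda=1/2$. To complete Theorem~\ref{t2}(b), we exhibit two states of
equal energy whose time averages can be told apart with
$k=\lceil\alpha\sqrt N\rceil$ particles, for any $\alpha>0$. Larger $k$ can
only increase their trace distance. Put
\[
\mathsf Z=N^{1/4}\hat z,\quad \mathsf Y=N^{1/2}\hat y,\quad
\mathsf U=N^{1/2}(1-\hat x),\quad \mathsf K=1+N(1-\hat h).
\]
The Casimir relation and the Heisenberg equations give, exactly,
\begin{equation}\label{quart}
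2\mathsf K=\mathsf U^2+\mathsf Y^2,\quad
\mathsf U=\frac{\mathsf Z^2}2+\frac{\mathsf K-1}{\sqrt N},\quad
N^{1/4}\dot{\mathsf Z}=\mathsf Y,\quad
N^{1/4}\dot{\mathsf Y}=-\tfrac12\{\mathsf Z,\mathsf U\}.
\end{equation}
On the orbit $h=1-1/(2N)$, take one point with $y=0$ and one with $z=0$,
$y>0$. In the two coherent states, $(\mathsf U,\mathsf Y)$ converges in
moments to $(1,G)$ and $(0,1+G)$ respectively, where $G$ is a standard
Gaussian. All moments of the conserved quantity $\mathsf K$ are thus bounded,
and $\langle\mathsf K^2\rangle$ tends to $3/2$ and $5/2$ respectively.

The commutators of $\mathsf U,\mathsf Y,\mathsf Z$ with each other, and with
polynomials in $\hat x,\hat y,\hat z$, are polynomials in
$\hat x,\hat y,\hat z$ with bounded coefficients. Sum $w^\dagger w$ over the
words $w$ of length $p$ in $\mathsf U,\mathsf Y$. After reordering, the sum is
$(2\mathsf K)^p$ plus terms $w_1^\dagger Bw_2$ with $B$ bounded and $w_1,w_2$
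of length less than $p$. By induction, $\|w\psi_t\|\le C_p$ at all times. By
(\ref{quart}), the moments of $\mathsf Z$ are bounded too. Reordering and the
Cauchy-Schwarz inequality then bound the expectation of every word in
$\mathsf U,\mathsf Y,\mathsf Z$.

Since $[\mathsf Y,\mathsf Z]=2iN^{-1/4}\hat x$, we may compute expectations,
up to $o(1)$, as if $\mathsf Y$ and $\mathsf Z$ commuted, with
$\mathsf U=\mathsf Z^2/2$ and $\mathsf K=\mathsf Y^2/2+\mathsf Z^4/8$. For any
word, the time average of $N^{1/4}d\langle w\rangle/dt$ is $O(N^{-3/4})$. The
choices $\mathsf Z\mathsf Y\mathsf K$ and $\mathsf Z^5\mathsf Y$ give
\[
\overline{\langle2\mathsf K^2-\tfrac34\mathsf Z^4\mathsf K\rangle}=o(1),\qquad
\overline{\langle10\,\mathsf Z^4\mathsf K-\tfrac74\mathsf Z^8\rangle}=o(1).
\]
Hence $\overline{\langle\mathsf Z^8\rangle}
=\frac{320}{21}\langle\mathsf K^2\rangle+o(1)$. Every subsequence therefore
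has a further subsequence along which the time-averaged distributions of
$\mathsf Z$ in the two states converge to different limits.

Now measure the well of each of the $k$ particles, and multiply the sample
imbalance by $N^{1/4}$. Given $\mathsf Z$, the sample is hypergeometric. The
limiting law of the outcome is thus that of $\mathsf Z$, convolved with a
Gaussian of variance $1/\alpha$. This convolution is injective, so the two
outcome distributions stay a positive distance apart. Hence
$\liminf\mathcal D_k>0$.

\subsection{The self-trapping transition}

Let $\Lambda>1/2$. In case (S), Lemma~\ref{l3} gives
$d_k\le\delta^{-C}(k/N)^{1/4}$. For small $\gamma$ and $k\le\sqrt N$, this is
at most $N^{-1/16}$. Together with case (R), this proves the upper bound of
Theorem~\ref{t2}(c) outside the layer $|e_0-1|\le N^{-\gamma}$. That bound is
trivial whenever $k$ exceeds a fixed power of $N$.

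Inside the layer we use virial identities, in the spirit of the escape
functions of semiclassical analysis. Here $\psi_t=e^{-iHt}|\Omega_0\rangle$,
and $\av{a}=\overline{\int a|W\psi_t|^2d\mu}$. By (\ref{eom}),
\begin{equation}\label{vir}
|\av{XF}|\le(\|X_1F\|_\infty+2\|F\|_\infty)/N .
\end{equation}
Put $\nu^2=2\Lambda-1$ and $u=z^2$. For $0<\eta\le1$ define
\[
\beta_\eta(u)=\frac u{u+\eta},\qquad
B_\eta(u)=-\eta\,\partial_\eta\beta_\eta=\frac{u\eta}{(u+\eta)^2}.
\]
We take $F=yz/(u+\eta)$, for which the right side of (\ref{vir}) is
$O(1/N\eta)$. Using
\[
y^2=\nu^2u-\Lambda^2u^2-(h-1)(h+1-2\Lambda u),\qquad
z\dot y=\nu^2u-2\Lambda^2u^2+2\Lambda(h-1)u,
\]
we find
\begin{equation}
XF=2\nu^2B_\eta-\Lambda^2u-\Lambda^2(u-\eta)B_\eta+(h-1)G_\eta ,
\end{equation}
where $G_\eta=(h+1-2\Lambda u)(u-\eta)/(u+\eta)^2+2\Lambda\beta_\eta$. Note
that $|u-\eta|B_\eta\le\min(u,\eta)$, $|G_\eta|\le C/\eta$ and
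$|\nabla G_\eta|\le C\eta^{-3/2}$.

Let $\Delta=\|(\hat h-1)|\Omega_0\rangle\|+1/N$. Insert $1=\Pi+(1-\Pi)$
between $G_\eta$ and $h-1$, and apply (\ref{gap}) to both factors in the
second term. This gives
$|\av{(h-1)G_\eta}|\le C(\Delta/\eta+N^{-1}\eta^{-3/2})$. With
$\mathcal J=\Lambda^2\av u/(2\nu^2)$, we arrive at
\begin{equation}\label{flux}
\av{B_\eta}=\mathcal J+O\big(\av{\min(u,\eta)}\big)
+O\big(\Delta/\eta+N^{-1}\eta^{-3/2}\big).
\end{equation}
In words, every logarithmic shell around the saddle carries the same weight.
We use (\ref{flux}) for $\eta\ge\eta_0$, where $\eta_0$ is a negative power of
$N$ for which the last term is $O(N^{-c})$.

\emph{Upper bound.} Throughout the layer we may take $\eta_0=N^{-\gamma/2}$.
Integrate (\ref{flux}) against $d\eta/\eta$ over $[\eta_0,\sqrt{\eta_0}]$.
Since $\int B_\eta\,d\eta/\eta\le1$, we get $\mathcal J\le C/\ln N$. Then
(\ref{flux}) gives $\av{B_\eta}\le C/\ln N$ on all of $[\eta_0,1]$. For
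$0\le u\le1$,
\[
\min(1,\sqrt{ku})\le\sqrt{k\eta_0}
+C\int_{\eta_0}^1\min(1,\sqrt{k\eta})\,B_\eta(u)\frac{d\eta}\eta ,
\]
and so, for $k\le\eta_0^{-1/2}$,
\begin{equation}\label{up}
\av{\min(1,\sqrt{ku})}\le C\ln(k+1)/\ln N .
\end{equation}
Also $\dist(\Omega,\Omega_*)^2\le C(u+|h-1|)$, and
$\av{|h-1|}\le C(\Delta+N^{-1/2})$ by (\ref{gap}). Hence (\ref{dF}) bounds
$\overline{\|\rho^{(k)}(t)-\pi_k(\Omega_*)\|_1}$ by $C\ln(k+1)/\ln N$. The
average over a classical orbit in the layer also satisfies (\ref{flux}), with
$\Delta=N^{-\gamma}$, so $\|\sigma_k-\pi_k(\Omega_*)\|_1$ obeys the same
bound. This completes the upper bound in Theorem~\ref{t2}(c).

\emph{Lower bound.} We compare $\Omega_*$ with another fixed point $\Omega_1$
of the separatrix curve, and write $\mathcal J_*$ and $\mathcal J_1$ for the
two values of $\mathcal J$. Integrate (\ref{flux}), using
$\min(u,\eta)\le\sqrt{u\eta}$ and (\ref{up}) with $k=1$. This gives
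\begin{equation}\label{beta}
\av{\beta_\eta}=\mathcal J\ln(1/\eta)+O(1/\ln N)\qquad(\eta_0\le\eta\le1).
\end{equation}
For $\Omega_*$ we have $\Delta=O(1/N)$ by (\ref{coh}), so $\eta_0=N^{-3/5}$ is
allowed. Since $\beta_\eta\le1$,
\begin{equation}\label{Js}
\limsup\mathcal J_*\ln N\le5/3 .
\end{equation}

For $\Omega_1$ we have $\Delta=O(N^{-1/2})$, so $\eta_0=N^{-1/2+s}$ is allowed
for any small $s>0$. We claim that $\av{1-\beta_{\eta_0}}\le Cs+o(1)$, with
$C$ independent of $s$. Put $v=y^2+\nu^2z^2$. Since
$\av{|h-1|}=O(N^{-1/2})$, it is enough to bound the weight of the region
$v\le CN^{-1/2+2s}$, $x>0$. We split it at $v=N^{-1/2-s}$.

For the outer part, take $F=yz/(v+\eta)$. From
$\dot y=\nu^2z-2\Lambda z(1-x)$ we get
\[
XF=B_\eta(v)+\frac{(y^2-\nu^2z^2)^2}{(v+\eta)^2}-2\Lambda(1-x)z\,\partial_yF
\ge B_\eta(v)-C(1-x).
\]
By (\ref{vir}), $\av{B_\eta(v)}\le C\av{1-x}+C/(N\eta)\le C/\ln N$ for
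$\eta\ge N^{-1/2-s}$. Integrating against $d\eta/\eta$ bounds the weight of
the outer part by $Cs+o(1)$.

Let $\mathcal C$ be the inner cap. For $\Omega\in\mathcal C$ and any
$\Omega'$, we have $|h(\Omega')-1|\le C(N^{-1/2-s}+\dist(\Omega,\Omega')^2)$.
The kernel of $\Pi$ has modulus $(N+1)\cos^N(\dist/2)$. Since
$W(T_h-1)=\Pi(h-1)W$, Schur's test and (\ref{eom}) give
$\|1_{\mathcal C}W(\hat h-1)\|\le CN^{-1/2-s}$. The spectral component of
$\psi_t$ with $|\hat h-1|\ge N^{-1/2-s/2}$ therefore has weight $O(N^{-s})$ in
$\mathcal C$. The remaining component has norm $o(1)$, because
$\sqrt N(\hat h-1)$ is asymptotically Gaussian in $|\Omega_1\rangle$, with
variance $|\nabla h(\Omega_1)|^2>0$. This proves the claim. Letting $s\to0$ in
(\ref{beta}) gives
\begin{equation}\label{J1}
\liminf\mathcal J_1\ln N\ge2 .
\end{equation}

Finally, measure the $k$-body observable $\pi_k(\Omega_*)$. Its expectation in
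$\pi_k(\Omega)$ is $[(1+x)/2]^k$. Since $x=h-\Lambda u$,
\[
\big|1-[(1+x)/2]^k-\beta_{1/k}(u)\big|\le CB_{1/k}(u)+Ck|h-1| .
\]
For both states and $k\le N^{1/4}$, Eqs.~(\ref{dF}) and (\ref{beta}) give
\begin{equation}\label{mem}
\overline{\Tr\pi_k(\Omega_*)\rho^{(k)}(t)}=1-\mathcal J\ln k+O(1/\ln N).
\end{equation}
By (\ref{Js}) and (\ref{J1}), the two time-averaged density matrices are at
trace distance at least $c\ln k/\ln N$ for $k_0\le k\le N^{1/4}$, with $k_0$ a
constant. For $k=1$ their distance is at least $c/\ln N$, because
\begin{equation}\label{one}
\overline{\langle1-\hat x\rangle}=2\nu^2\mathcal J/\Lambda+O(N^{-1/2}).
\end{equation}
The distance is nondecreasing in $k$, so it is at least $c\ln(k+1)/\ln N$ for
all $k\le N$. The two points lie on the same connected level set, so
$\mathcal D_k$ is at least half this distance. This completes the proof of
Theorem~\ref{t2}.

\section{Discussion and final remarks}

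For $k=1$, Theorem~\ref{t2} gives the phase diagram of Ref.~\cite{CRP} with a
controlled error. In the limit $N\to\infty$ the critical interaction is the
mean-field value $1/2$, and the critical energy is
$\langle\mathcal H\rangle/N=(1+\Lambda)/2$. The orbit average of $z$ is zero
for $e\le1$ and $\pm\omega/(2\Lambda)$ for $e>1$. For $\Lambda>1/2$, the
fraction of particles in well 1 is therefore $1/2$ below the transition and
$1/2\pm\omega/(4\Lambda)$ above it. The mean deviation in time is
$O(1/\ln N)$, uniformly over all coherent states. The proof of Lemma~\ref{l3}
also applies to a one-well eigenstate, for which $\langle V^m\rangle=0$. At
noncritical energies, the agreement between time averages and eigenstate
values seen in Ref.~\cite{CRP} thus extends to all $k=o(N)$.

The three thresholds have a common origin. A measurement on $k$ particles
resolves the Bloch sphere on the scale $k^{-1/2}$. On a regular orbit, quantum
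structure appears only on the scale $N^{-1/2}$. At the critical interaction,
the initial fluctuations in the flat direction grow to size $N^{-1/4}$. Near a
saddle, the stationary state is spread evenly over logarithmic shells, and the
number of shells depends on the preparation. A measurement on $N^\beta$
particles sees a finite fraction of them, which is the content of
(\ref{mem}). We note that (\ref{J1}) and (\ref{one}) give a correction of
order $1/\ln N$ to $\langle J_x\rangle/j$ at a regular point of the
separatrix, rather than the $(N\ln N)^{-1/2}$ estimated in Ref.~\cite{Kelly}.

The thresholds are sharp, and so is the rate in Theorem~\ref{t2}(c). We do not
claim that the exponents $1/4$ and $1/6$ are optimal, nor that an averaging
time as long as $N$ is necessary. All the results concern the two-mode model,
and the effect of further modes on the thresholds remains open.

\end{document}
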